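\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\LARGE Direct CP Violation in $B^{\pm}\to\rho^{0}(\omega)\pi^{\pm}$:\\[0.3em]
the Sign of $\sin\alpha$ without Factorization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the CP asymmetry produced by $\rho-\omega$ mixing in
$B^{\pm}\to\pi^{+}\pi^{-}\pi^{\pm}$. It fixes the sign of $\sin\alpha$ only if
a strong phase is known, and this phase has been calculated with some form of
factorization. We show that it can instead be measured in $B\to K^{*}\pi$,
where the tree amplitude of $B\to\rho^{0}\pi$ reappears as an electroweak
penguin amplitude with a known coefficient. In the flavour SU(3) limit, keeping
the dominant electroweak penguin operators, we obtain a closed formula for
$\sin\alpha$ in terms of amplitude ratios in charged $B$ decays. It holds for
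arbitrary tree, penguin, annihilation and OZI suppressed amplitudes, and it
removes the mod$(\pi)$ ambiguity in $\alpha$. We bound the effect of symmetry
breaking of any size. We also derive an inequality which fixes the required
sign from four CP averaged branching ratios and the magnitudes of the smaller
amplitudes. A first estimate with published data favours $\sin\alpha>0$.
\end{abstract}

\section{Introduction}

In the Standard Model, CP violation in quark transitions comes from one phase
of the Cabibbo-Kobayashi-Maskawa (CKM) matrix. The cleanest measurements in $B$
decays compare an amplitude with its CP conjugate. They therefore give twice an
angle of the unitarity triangle and leave the angle itself uncertain by
$\pi$~\cite{GQ}. A direct CP asymmetry is proportional to $\sin\alpha$ rather
than $\sin2\alpha$, but it is also proportional to the sine of a strong phase,
$\delta$.

The mixing of $\rho^{0}$ and $\omega$ supplies a large and well measured part
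of this phase~\cite{ET,GOT}. Guo, Leitner and Thomas~\cite{GLT} applied the
mechanism to $B^{\pm}\to\rho^{0}\pi^{\pm}$. Using naive factorization, five
form factor models and a range of the effective parameter $N_{c}$, they found
$\sin\delta>0$, and concluded that the asymmetry would determine the sign of
$\sin\alpha$. The calculation has since been repeated in QCD
factorization~\cite{LGT} and in perturbative QCD~\cite{GLZ}. Dispersive
treatments of the line shape fit the production amplitudes to data~\cite{disp}.
LHCb has observed $\rho-\omega$ interference in this decay, and reported no
evident CP violation associated with it~\cite{LHCb}.

The sign of $\sin\delta$ depends on the relative sign of a penguin and a tree
matrix element, which $\rho-\omega$ mixing does not supply. It has been
suggested that factorization could be avoided by combining the line shape with
rate measurements for the $\omega$~\cite{ET,Gardner}. We shall see that these
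observables cannot fix the sign.

Methods based on flavour symmetry avoid factorization, but have not been used
to fill this gap. The $B^{\pm}\to K\pi$ method of Neubert and Rosner~\cite{NR}
and the U-spin fits of Soni and Suprun~\cite{SS} use rates. These do not change
when all weak and strong phases are reversed, so they leave the sign of
$\sin\gamma$ open. The $K\pi\pi$ Dalitz plot method of Ref.~\cite{CPS} relies
on $B^{0}-\bar B^{0}$ mixing and gives a line in the $(\bar\rho,\bar\eta)$
plane, while the analysis of Ref.~\cite{BIL} finds solutions with both signs of
$\sin\gamma$. Closest to the present work are two papers on $B\to VP$ decays.
Gronau~\cite{Gronau} related their electroweak penguin amplitudes to tree
amplitudes. Gronau, Pirjol and Rosner~\cite{GPR} used this to express the
$I=3/2$ $K^{*}\pi$ amplitude through $\rho\pi$ and $K^{*}K$ amplitudes, and
bounded strong phases with the CKM phase as input. We take the operator
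relation and the SU(3) amplitudes from these papers.

In this paper we combine them with $\rho-\omega$ interference, which measures
the phase between the tree amplitude and a penguin amplitude for each charge of
the $B$. All hadronic quantities can then be eliminated. Our main result is
Eq.~(\ref{main}), which gives $\sin\alpha$ with its sign and requires no form
factor, no $N_{c}$ and no calculated strong phase. Our second result is the
inequality (\ref{ineq}), through which CP averaged branching ratios take over
the role played by factorization in Ref.~\cite{GLT}.

Section 2 gives the flavour structure of the effective Hamiltonian. In
Section 3 we derive the formula for $\sin\alpha$, bound the corrections to it
and extract the relevant quantity from the LHCb analysis. In Section 4 we
derive the inequality for the $B\to K^{*}\pi$ branching ratios and compare it
with data. Section 5 contains our conclusions.

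\section{The effective Hamiltonian}

For $\bar b\to\bar q$ transitions, with $q=d,s$ and
$\lambda_{p}^{q}=V_{pb}^{*}V_{pq}$, the effective Hamiltonian is~\cite{BBL}
\begin{equation}
{\cal H}=\frac{G_{F}}{\sqrt2}\Big[\sum_{p=u,c}\lambda_{p}^{q}
(c_{1}O_{1}^{p}+c_{2}O_{2}^{p})-\lambda_{t}^{q}\sum_{i=3}^{10}c_{i}O_{i}\Big].
\end{equation}
We number the operators as in Ref.~\cite{GLT}, so that $c_{2}\approx1.1$.
Writing brackets for colour singlet $V-A$ currents, we define the flavour
tensor
\begin{equation}
Q_{k}^{jl}=c_{2}(\bar bq_{j})(\bar q_{k}q_{l})
+c_{1}(\bar bq_{l})(\bar q_{k}q_{j}),
\end{equation}
which creates a quark $k$ and antiquarks $\bar j,\bar l$. After a Fierz
transformation the tree operator is $Q_{u}^{uq}$. Since the light quark charges
are $e_{k}=\delta_{ku}-1/3$, one also has
\begin{equation}
O_{9}=\tfrac32(\bar bq)(\bar uu)+\cdots,\qquad
O_{10}=\tfrac32(\bar bu)(\bar uq)+\cdots,
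\end{equation}
where the dots stand for operators which transform under SU(3) like $\bar bq$.
We call these triplet operators. The QCD penguin and charm operators are also
of this type.

We make the two standard approximations of Refs.~\cite{NR,GPY,Gronau}. The
small coefficients $c_{7}$ and $c_{8}$ are dropped, and the ratios
$(c_{9}\pm c_{10})/(c_{2}\pm c_{1})$ are set equal. Their values are
$-1.139\,\alpha_{em}$ and $-1.107\,\alpha_{em}$, with
$\alpha_{em}=1/129$~\cite{Gronau}. Eliminating $\lambda_{c}^{q}$ by unitarity,
one finds
\begin{equation}
{\cal H}=\frac{G_{F}}{\sqrt2}\Big[\lambda_{u}^{q}\,(Q_{u}^{uq}+H_{u}^{q})
+\lambda_{t}^{q}\,(\kappa\,Q_{u}^{qu}+H_{t}^{q})\Big],\qquad
\kappa=-\frac{3c_{9}}{2c_{2}}=+0.013,
\label{H}
\end{equation}
where $H_{u}^{q}$ and $H_{t}^{q}$ are triplet operators. We assume nothing
about the size or phase of any matrix element. The only sign taken from theory
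is that of the short distance coefficient $\kappa$.

The CKM factors enter through
\begin{equation}
\zeta_{d}=\frac{\lambda_{u}^{d}}{\lambda_{t}^{d}}=-R_{d}\,e^{-i\alpha},\qquad
\zeta_{s}=\frac{\lambda_{u}^{s}}{\lambda_{t}^{s}}=-R_{s}\,e^{i\gamma},
\label{zeta}
\end{equation}
with $R_{d},R_{s}>0$. Here $\alpha$ is the standard angle, and $\gamma$ differs
from the standard one by about $1^{\circ}$. The unitarity relation
${\rm Im}(\lambda_{u}^{d}\lambda_{t}^{d*})
=-{\rm Im}(\lambda_{u}^{s}\lambda_{t}^{s*})$ gives
\begin{equation}
\sin\alpha=n\sin\gamma,\qquad
n=\left|\frac{V_{us}V_{ts}}{V_{ud}V_{td}}\right|.
\label{n}
\end{equation}
A shift of $\alpha$ by $\pi$ is thus accompanied by the same shift of $\gamma$.
We assume throughout that $\sin\alpha\neq0$.

\section{CP violation in
$B^{\pm}\to\rho^{0}(\omega)\pi^{\pm}\to\pi^{+}\pi^{-}\pi^{\pm}$}

\subsection{Formalism}

Let $\sqrt s$ be the $\pi^{+}\pi^{-}$ mass and
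$s_{V}=s-m_{V}^{2}+im_{V}\Gamma_{V}$. Near the $\omega$, and to first order in
isospin violation, the P-wave amplitudes for $B^{\pm}$ are~\cite{GOT,GLT}
\begin{equation}
A_{\pm}(s)=\frac{g_{\rho}\,A(\rho^{0}\pi^{\pm})}{s_{\rho}s_{\omega}}
\left(s_{\omega}+\Pi\,\xi_{\pm}\right),\qquad
\xi_{\pm}=\frac{A(\omega\pi^{\pm})}{A(\rho^{0}\pi^{\pm})}.
\label{shape}
\end{equation}
The effective mixing amplitude is $\Pi=-3500\pm300\ {\rm MeV}^{2}$, with an
imaginary part consistent with zero~\cite{GO}. For each charge the line shape
determines ${\rm Re}(\Pi\xi)$ and
$|m_{\omega}\Gamma_{\omega}+{\rm Im}(\Pi\xi)|$. One of the two solutions has
$|\xi|\geq m_{\omega}\Gamma_{\omega}/|\Pi|\approx1.9$, and is excluded by the
$\omega\pi$ and $\rho^{0}\pi$ rates, which give $|\xi|\approx0.9$. The complex
numbers $\xi_{+}$ and $\xi_{-}$ are therefore observables.

They do not by themselves remove the mod$(\pi)$ ambiguity. Suppose that the
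matrix elements multiplying $\lambda_{u}$ are treated as independent of those
multiplying $\lambda_{t}$. Reversing the sign of $\lambda_{u}$ and of the first
set then leaves every amplitude unchanged, while $\alpha\to\alpha+\pi$. This is
the usual origin of the ambiguity~\cite{GQ}, and it applies to all the
observables considered in Refs.~\cite{ET,Gardner}. Equation (\ref{H}) breaks
the invariance, because the same tensor $Q$ occurs with both CKM factors.

To make use of this we need three further amplitude ratios. For $B^{+}$ they
are
\begin{equation}
y=\frac{\sqrt2A(K^{*+}\pi^{0})}{A(K^{*0}\pi^{+})}-1,\quad
\sigma=\Big(\cos\vartheta-\frac{\sin\vartheta}{\sqrt2}\Big)
\frac{A(\phi\pi^{+})}{A(\bar K^{*0}K^{+})},\quad
\nu=\frac{A(K^{*+}\bar K^{0})}{A(\bar K^{*0}K^{+})},
\label{ydef}
\end{equation}
where $\vartheta\approx3^{\circ}$ is the departure from ideal $\omega-\phi$
mixing~\cite{GRphi}. Each ratio compares two resonances in a single Dalitz
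plot, namely $K^{0}\pi^{+}\pi^{0}$, $K^{+}K^{-}\pi^{+}$ and
$K^{+}\bar K^{0}\pi^{0}$, respectively. The relative signs of the strong decay
couplings are fixed by flavour symmetry. With
$\hat\xi=(\cos\vartheta+\sqrt2\sin\vartheta)\,\xi$, we define
\begin{equation}
x=\frac{\hat\xi-1}{\hat\xi+1+2\sigma-\nu(\hat\xi-1)}.
\label{xdef}
\end{equation}
We denote by $x_{\pm}$ and $y_{\pm}$ the values for $B^{\pm}$, and assume that
the denominators do not vanish. Their CP even and CP odd parts are
\begin{equation}
\bar x=\frac{x_{+}+x_{-}}{2},\qquad\tilde x=\frac{x_{+}-x_{-}}{2i},
\end{equation}
and likewise $\bar y$ and $\tilde y$. All four are complex. No phase between a
$B^{+}$ and a $B^{-}$ amplitude is needed, nor any between different Dalitz
plots.

\subsection{Calculational Details}

We first write the most general SU(3) amplitude for decay into a nonet vector
meson $V$ and an octet pseudoscalar $P$, in the graphical basis of
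Refs.~\cite{DGR,Gronau}. Let $i$ be the flavour of the spectator. An SU(3)
invariant with equally many upper and lower indices is a sum of products of
Kronecker symbols. For $\langle VP|Q_{k}^{jl}|B_{i}\rangle$ there are $4!=24$
such products, six of which vanish because $P$ is traceless. Ten of the others
do not contract $k$ with $j$ or $l$. Five of these, with their coefficients,
are
\begin{equation}
\begin{array}{ll}
T_{V}:\ V=(i\bar j),\ P=(k\bar l),\qquad&
A_{V}:\ \delta_{ij},\ V=(k\bar m),\ P=(m\bar l),\\
T_{P}:\ P=(i\bar j),\ V=(k\bar l),&
A_{P}:\ \delta_{ij},\ P=(k\bar m),\ V=(m\bar l),\\
&A_{S}:\ \delta_{ij},\ V=(m\bar m),\ P=(k\bar l),
\end{array}
\end{equation}
with $m$ summed. The other five follow by $j\leftrightarrow l$, and their
coefficients are called $C_{V},C_{P}$ and $E_{V},E_{P},E_{S}$. The remaining
eight products take the four forms available to a triplet operator,
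\begin{equation}
\begin{array}{ll}
{\cal P}_{V}:\ V=(i\bar m),\ P=(m\bar q),\qquad&
{\cal P}_{S}:\ V=(m\bar m),\ P=(i\bar q),\\
{\cal P}_{P}:\ P=(i\bar m),\ V=(m\bar q),&
{\cal P}_{A}:\ \delta_{iq},\ V=(m\bar m'),\ P=(m'\bar m).
\end{array}
\end{equation}
Each ${\cal P}$ is an arbitrary linear combination of $\lambda_{u}^{q}$ and
$\lambda_{t}^{q}$, with coefficients independent of $q$. The two operators $Q$
in Eq.~(\ref{H}) differ by $j\leftrightarrow l$. The full amplitude is
therefore obtained by setting $(k,j,l)=(u,u,q)$ and using the coefficients
\begin{equation}
\begin{array}{ll}
{\cal T}_{M}=\lambda_{u}^{q}T_{M}+\kappa\lambda_{t}^{q}C_{M},\qquad&
{\cal A}_{M}=\lambda_{u}^{q}A_{M}+\kappa\lambda_{t}^{q}E_{M},\\
{\cal C}_{M}=\lambda_{u}^{q}C_{M}+\kappa\lambda_{t}^{q}T_{M},&
{\cal E}_{M}=\lambda_{u}^{q}E_{M}+\kappa\lambda_{t}^{q}A_{M}.
\end{array}
\label{cal}
\end{equation}

In $B^{+}$ decays these occur only in the combinations
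$D_{M}={\cal A}_{M}+{\cal P}_{M}$, for $M=V,P,S$, and
\begin{equation}
X_{V}={\cal T}_{V}+{\cal C}_{P}=\lambda_{u}^{q}t_{V}+\kappa\lambda_{t}^{q}t_{P},
\qquad
X_{P}={\cal T}_{P}+{\cal C}_{V}=\lambda_{u}^{q}t_{P}+\kappa\lambda_{t}^{q}t_{V},
\label{X}
\end{equation}
where $t_{V}=T_{V}+C_{P}$ and $t_{P}=T_{P}+C_{V}$. Equation (\ref{X}) is the
relation found in Ref.~\cite{Gronau}. We write $V_{m}=(m\bar m)$, without a
sum, and take $\rho^{0}$ and $\pi^{0}$ to be $(u\bar u-d\bar d)/\sqrt2$. Then,
for $q=d$,
\begin{equation}
\begin{array}{ll}
A(V_{u}\pi^{+})=X_{V}+D_{V}+D_{S},\qquad&A(\bar K^{*0}K^{+})=D_{P},\\
A(V_{d}\pi^{+})=D_{P}+D_{S},&A(K^{*+}\bar K^{0})=D_{V},\\
A(V_{s}\pi^{+})=D_{S},&\sqrt2A(\rho^{+}\pi^{0})=X_{P}+D_{P}-D_{V},
\end{array}
\label{damp}
\end{equation}
and, for $q=s$,
\begin{equation}
A(K^{*0}\pi^{+})=D_{P},\qquad\sqrt2A(K^{*+}\pi^{0})=D_{P}+X_{P}.
\label{samp}
\end{equation}

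The physical isoscalars are
$\omega=\omega_{I}\cos\vartheta-V_{s}\sin\vartheta$ and
$\phi=\omega_{I}\sin\vartheta+V_{s}\cos\vartheta$, with
$\omega_{I}=(V_{u}+V_{d})/\sqrt2$. From Eq.~(\ref{damp}),
\[
A(\omega_{I}\pi^{+})-A(\rho^{0}\pi^{+})=\sqrt2\,[D_{P}+A(V_{s}\pi^{+})],
\]
which in terms of the physical states reads
$(\hat\xi-1)A(\rho^{0}\pi^{+})=\sqrt2(1+\sigma)D_{P}$. One also has
$X_{V}=\sqrt2A(\rho^{0}\pi^{+})+(1-\nu)D_{P}$. Comparison with
Eq.~(\ref{xdef}) shows that $x=D_{P}/X_{V}$. Putting
$D_{P}=\lambda_{t}^{q}p+\lambda_{u}^{q}u$, we obtain
\begin{equation}
x_{+}=\frac{p+\zeta_{d}u}{\zeta_{d}t_{V}+\kappa t_{P}},\qquad
y_{+}=\frac{\zeta_{s}t_{P}+\kappa t_{V}}{p+\zeta_{s}u}.
\label{xy}
\end{equation}
For $x_{-}$ and $y_{-}$ the $\zeta_{q}$ are complex conjugated. The same four
unknown complex numbers, $p,u,t_{V},t_{P}$, appear in both ratios.

To see how $\sin\delta$ enters, keep for a moment only $\lambda_{u}^{d}t_{V}$
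and $\lambda_{t}^{d}p$, and take $\Pi$ real. Equation (\ref{shape}) becomes
$A_{\pm}\propto1-re^{i\delta}e^{\pm i\alpha}$, with
\[
re^{i\delta}=\frac{p}{R_{d}t_{V}}\,\frac{\Pi-s_{\omega}}{\Pi+s_{\omega}}.
\]
Defining $\delta_{0}={\rm arg}(p/t_{V})$, one has\footnote{The CKM factors of
Ref.~\cite{GLT} are those for $b$ quark decay, so its asymmetry is to be
compared with this one.}
\begin{align}
a&\equiv\frac{|A_{-}|^{2}-|A_{+}|^{2}}{|A_{-}|^{2}+|A_{+}|^{2}}
=\frac{-2r\sin\delta\sin\alpha}{1-2r\cos\delta\cos\alpha+r^{2}},\label{a}\\
r\sin\delta&=\left|\frac{p}{R_{d}t_{V}}\right|
\frac{-2\Pi\,m_{\omega}\Gamma_{\omega}\cos\delta_{0}
-(|s_{\omega}|^{2}-\Pi^{2})\sin\delta_{0}}{|s_{\omega}+\Pi|^{2}}.
\label{sind}
\end{align}
Since $\Pi<0$, the resonant term in $\sin\delta$ has the sign of
$\cos\delta_{0}$, as noted in Ref.~\cite{GOT}. This is the sign which
factorization was needed for. By Eq.~(\ref{xy}), the same ratio $t_{V}/p$
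appears in $y$, multiplied by $\kappa$ and by no CKM phase.

We now return to the general case and eliminate the four unknowns. For a pair
$f_{\pm}$ and a non-real number $z_{+}=z$, with $z_{-}=z^{*}$, let
\[
f_{1}=\frac{\tilde f}{{\rm Im}\,z},\qquad
f_{0}=\bar f-f_{1}\,{\rm Re}\,z,\qquad
f_{2}=\bar f+f_{1}\,{\rm Re}\,z.
\]
Using $z_{\pm}^{2}=2z_{\pm}{\rm Re}\,z-|z|^{2}$, one checks that
\begin{equation}
f_{\pm}=f_{0}+z_{\pm}f_{1},\quad
z_{\pm}f_{\pm}=-|z|^{2}f_{1}+z_{\pm}f_{2},\quad
f_{+}f_{-}=f_{0}f_{2}+|z|^{2}f_{1}^{2}.
\label{ids}
\end{equation}
We apply this to $x$ with $z=\zeta_{d}$ and to $y$ with $z=\zeta_{s}$, so that
\begin{equation}
\begin{array}{lll}
x_{1}=\tilde x/(R_{d}\sin\alpha),\quad&x_{0}=\bar x+\tilde x\cot\alpha,\quad&
x_{2}=\bar x-\tilde x\cot\alpha,\\
y_{1}=-\tilde y/(R_{s}\sin\gamma),&y_{0}=\bar y-\tilde y\cot\gamma,&
y_{2}=\bar y+\tilde y\cot\gamma.
\end{array}
\label{comp}
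\end{equation}
After the denominators are cleared, each relation in Eq.~(\ref{xy}) takes the
form $k_{0}+z_{\pm}k_{1}=0$ for both charges. Since $z_{+}\neq z_{-}$, both
$k_{0}$ and $k_{1}$ vanish. This gives
\begin{equation}
\begin{pmatrix}p\\u\end{pmatrix}=M_{x}\begin{pmatrix}t_{V}\\t_{P}\end{pmatrix},
\qquad
\begin{pmatrix}\kappa t_{V}\\t_{P}\end{pmatrix}
=M_{y}\begin{pmatrix}p\\u\end{pmatrix},
\label{lin}
\end{equation}
where
\[
M_{x}=\begin{pmatrix}-R_{d}^{2}x_{1}&\kappa x_{0}\\x_{2}&\kappa x_{1}\end{pmatrix},
\qquad
M_{y}=\begin{pmatrix}y_{0}&-R_{s}^{2}y_{1}\\y_{1}&y_{2}\end{pmatrix}.
\]
The vector $(t_{V},t_{P})$ is non-zero because $X_{V}\neq0$. Hence
\[
0=\det[{\rm diag}(\kappa,1)-M_{y}M_{x}]
=\kappa-(M_{y}M_{x})_{11}-\kappa(M_{y}M_{x})_{22}+\det M_{y}\det M_{x}.
\]
By Eq.~(\ref{ids}), $\det M_{x}=-\kappa x_{+}x_{-}$ and
$\det M_{y}=y_{+}y_{-}$. We thus arrive at
\begin{equation}
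\kappa(1-x_{+}x_{-}y_{+}y_{-})=-R_{d}^{2}x_{1}y_{0}-R_{s}^{2}x_{2}y_{1}
+\kappa^{2}(x_{0}y_{1}+x_{1}y_{2}).
\end{equation}
Multiplying by $\sin\alpha$ and using Eqs.~(\ref{n}) and (\ref{comp}), we
obtain
\begin{equation}
\boxed{\;\kappa\,(1-x_{+}x_{-}y_{+}y_{-})\,\sin\alpha=F+G\;}
\label{main}
\end{equation}
where
\begin{align}
F&=-\Big(R_{d}-\frac{\kappa^{2}}{R_{d}}\Big)\tilde x\,\bar y
+n\Big(R_{s}-\frac{\kappa^{2}}{R_{s}}\Big)\bar x\,\tilde y,\nonumber\\
G&=\left[\Big(R_{d}+\frac{\kappa^{2}}{R_{d}}\Big)\cot\gamma
-n\Big(R_{s}+\frac{\kappa^{2}}{R_{s}}\Big)\cot\alpha\right]\tilde x\,\tilde y.
\label{FG}
\end{align}
No hadronic amplitude has been neglected, and none remains.

The right hand side of Eq.~(\ref{main}) contains measured ratios, moduli of CKM
elements, and the angles modulo $\pi$. Provided that
$x_{+}x_{-}y_{+}y_{-}\neq1$, it therefore gives $\sin\alpha$ with its sign.
{\em Exactly one of $(\alpha,\gamma)$ and $(\alpha+\pi,\gamma+\pi)$ satisfies
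Eq.~(\ref{main}), whatever the hadronic amplitudes are.} The proviso can be
checked with the same data, and we shall see that the product is expected to be
below $0.01$. In particular, no strong phase is required to be non-zero. Since
Eq.~(\ref{main}) is complex, the reality of $\sin\alpha$ and its modulus
provide two tests of SU(3).

The other discrete ambiguities can be read off in the same way. Under
$(\alpha,\gamma)\to(\pi-\alpha,\pi-\gamma)$ only $G$ changes sign, so this
alternative is excluded whenever $G\neq0$. Under
$(\alpha,\gamma)\to(-\alpha,-\gamma)$ both $\sin\alpha$ and $G$ change sign, so
it is excluded whenever $F\neq0$. The latter is the ambiguity which remains if
the cosines are computed from the moduli by unitarity. Excluding it is more
demanding in practice, because the two terms in
$\bar y\approx(\kappa t_{V}-R_{s}t_{P}\cos\gamma)/p$ may partly cancel.
Section 4 gives a criterion which does not have this weakness.

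Finally, we drop the assumption of SU(3) symmetry. The $K^{*}\pi$ amplitudes
are in any case linear in $\lambda_{u}^{s}$ and $\lambda_{t}^{s}$. We may
therefore {\em define} $p,u,t_{V},t_{P}$ by Eqs.~(\ref{X}) and (\ref{samp}),
and define $x_{\pm}$ by Eq.~(\ref{xy}). Equation (\ref{main}) is then an
identity, but experiment provides numbers $x'_{\pm}$ which differ from
$x_{\pm}$. Suppose that
\[
|x'_{\pm}-x_{\pm}|\leq\Delta.
\]
This single parameter covers SU(3) and isospin breaking and the two
approximations of Section 2. It also covers the omission of $\sigma$ and $\nu$,
if only the $\pi^{+}\pi^{-}\pi^{\pm}$ and $K_{S}\pi^{\pm}\pi^{0}$ Dalitz plots
are used. Write $F+G=-W\tilde x+W'\bar x$, where $W$ and $W'$ follow from
Eq.~(\ref{FG}) and do not depend on $x$. Let $N=-W\tilde x'+W'\bar x'$ be its
measured value. Both $|\tilde x'-\tilde x|$ and $|\bar x'-\bar x|$ are at most
$\Delta$, so that
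\begin{equation}
|\kappa\sin\alpha-N|\leq\Delta\,(|W|+|W'|)
+\kappa\,|y_{+}y_{-}|\,(|x'_{+}|+\Delta)(|x'_{-}|+\Delta).
\label{stab}
\end{equation}
If $|{\rm Re}\,N|$ exceeds the right hand side, $\sin\alpha$ has the sign of
${\rm Re}\,N$. No expansion in $\Delta$ has been made.

\subsection{Numerical Results}

The CKM moduli~\cite{PDG} give $R_{d}=0.42$, $R_{s}=0.0202$, $n=1.11$,
$|\cos\gamma|=0.43$ and $|\sin\alpha|\approx1$. The two coefficients
proportional to $n$ in Eq.~(\ref{FG}) are then $0.013$ and $0.032$, while
$\kappa^{2}/R_{d}=0.0004$. The magnitudes found in Section 4.2 correspond to
$|y_{0}|\approx0.18$, $|\tilde y|\approx0.3$, $|y_{+}y_{-}|\leq0.2$ and
$|x_{\pm}|\approx0.17$. Thus $|x_{+}x_{-}y_{+}y_{-}|<0.01$, and
Eq.~(\ref{main}) is dominated by
\begin{equation}
\sin\alpha\approx-\frac{R_{d}}{\kappa}\,\tilde x\,(\bar y-\tilde y\cot\gamma).
\label{lead}
\end{equation}
The moduli enter here only through a positive factor.

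With these magnitudes $|W|\approx0.076$ and $|W'|\approx0.004$. For
$\Delta=0.15$ the right hand side of Eq.~(\ref{stab}) is $0.012$, still less
than $\kappa$. A measurement of $N$ close to $\pm\kappa$ would therefore fix
the sign even if $x_{\pm}$ were wrong by nearly $90\%$, in any direction in the
complex plane. For comparison, the factorizable SU(3) breaking in $t_{V}$ is
estimated to be about $20\%$~\cite{GPR}.

An estimate of $\tilde x$ is already available. The LHCb analysis~\cite{LHCb}
uses the line shape (\ref{shape}), up to a term of second order in the mixing,
with $\Pi\approx-3350\ {\rm MeV}^{2}$. We identify its tabulated $\omega$
phases with ${\rm arg}\,\xi_{\pm}$. With the isobar model for the S-wave they
are
\begin{equation}
{\rm arg}\,\xi_{+}=(-19\pm6\pm1)^{\circ},\qquad
{\rm arg}\,\xi_{-}=(+8\pm6\pm1)^{\circ}.
\end{equation}
The quoted rate asymmetries, $(0.7\pm1.1\pm1.6)\%$ for the $\rho^{0}$ and
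$(-4.8\pm6.5\pm3.8)\%$ for the $\omega$, give
$\ln|\xi_{+}/\xi_{-}|=0.055\pm0.078$. Neglecting $\sigma$ and $\nu$, one has
$x=\tanh(\frac12\ln\hat\xi)$. To about $2\%$ for $0.75<|\hat\xi|<1.1$, this
gives
\begin{equation}
\tilde x\approx\frac{1}{4i}\ln\frac{\xi_{+}}{\xi_{-}}
=-(0.118\pm0.038)-i\,(0.014\pm0.019).
\label{xexp}
\end{equation}
We have treated the errors as uncorrelated. The significance depends on the
S-wave model: the phase difference is $(-27\pm9)^{\circ}$ here, but
$(-23\pm11)^{\circ}$ and $(-23\pm31)^{\circ}$ in the other two LHCb fits. The
central value corresponds, through Eqs.~(\ref{a}) and (\ref{sind}), to
$a\approx-20\%$ near the $\omega$. This has the sign found in Ref.~\cite{GLT}
and lies at the lower end of the magnitudes found there.

The first row of Eq.~(\ref{lin}) reads
\begin{equation}
\frac{p}{t_{V}}=-\frac{R_{d}\,\tilde x}{\sin\alpha}
+\kappa\,x_{0}\,\frac{t_{P}}{t_{V}},
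\label{ptv}
\end{equation}
where the second term is a few percent of the first. Equation (\ref{xexp})
therefore leaves two possibilities,
\begin{equation}
\sin\alpha>0,\ \ \delta_{0}=(7\pm10)^{\circ}\qquad{\rm or}\qquad
\sin\alpha<0,\ \ \delta_{0}=(187\pm10)^{\circ}.
\label{two}
\end{equation}
We do not evaluate $y_{\pm}$, which requires the relative phase of two $K^{*}$
bands with a small overlap. Branching ratios can be used instead to choose
between the two possibilities.

\section{Branching ratios for $B\to K^{*}\pi$}

\subsection{Formalism}

We normalize amplitudes so that their squares are branching ratios in units of
$10^{-6}$, with those of the $B^{0}$ multiplied by
$\tau_{B^{+}}/\tau_{B^{0}}=1.076$. We write ${\cal B}$ for the CP average in
this normalization. For two amplitudes and their CP conjugates, let
$\langle f,g\rangle=\frac12{\rm Re}(f_{+}g_{+}^{*}+f_{-}g_{-}^{*})$ and
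$\|f\|^{2}=\langle f,f\rangle$. Isospin symmetry alone~\cite{LNQS} allows one
to write
\begin{equation}
\begin{array}{ll}
A(K^{*0}\pi^{+})=D,&\sqrt2A(K^{*+}\pi^{0})=D+X,\\
A(K^{*+}\pi^{-})=D+Y,\qquad&\sqrt2A(K^{*0}\pi^{0})=Z-D,
\end{array}
\qquad X=Y+Z.
\end{equation}
Consider the combination
\begin{equation}
\Sigma={\cal B}(K^{*0}\pi^{+})-{\cal B}(K^{*+}\pi^{-})
+2{\cal B}(K^{*+}\pi^{0})-2{\cal B}(K^{*0}\pi^{0}).
\end{equation}
Expanding the squares, and using $4\langle Y,Z\rangle\leq\|Y+Z\|^{2}$, we find
\begin{equation}
\Sigma=4\langle D,Z\rangle+2\langle Y,Z\rangle
\leq4\langle D,Z\rangle+\tfrac12\|X\|^{2}.
\label{S1}
\end{equation}

After removing the overall phase of $\lambda_{t}^{s}$, every amplitude has the
form $f_{\pm}=f_{t}-e^{\pm i\gamma}f_{u}$. Then
$\bar f=f_{t}-f_{u}\cos\gamma$ and
\begin{equation}
\langle f,g\rangle={\rm Re}(\bar f\bar g^{*})
+\sin^{2}\!\gamma\;{\rm Re}(f_{u}g_{u}^{*}).
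\label{inner}
\end{equation}
Since $\bar Z=X_{t}-Y_{t}-Z_{u}\cos\gamma$, it follows that
\begin{align*}
\langle D,Z\rangle={}&{\rm Re}(D_{t}X_{t}^{*})
-\cos\gamma\,{\rm Re}(D_{u}X_{t}^{*})\\
&-{\rm Re}[\bar D(Y_{t}+Z_{u}\cos\gamma)^{*}]
+\sin^{2}\!\gamma\;{\rm Re}(D_{u}Z_{u}^{*}).
\end{align*}
Here $D_{t}=|\lambda_{t}^{s}|p$ and $X_{t}=\kappa|\lambda_{t}^{s}|t_{V}$.
Because $\kappa>0$, the first term equals $|D_{t}X_{t}|\cos\delta_{0}$. We
bound the other terms by their moduli and use $|\bar D|\leq\|D\|$. Equation
(\ref{S1}) then gives
\begin{equation}
\boxed{\;4\,|D_{t}X_{t}|\cos\delta_{0}\geq\Sigma-\Sigma_{0}\;}
\label{ineq}
\end{equation}
where, with $c=|\cos\gamma|$,
\begin{align}
\Sigma_{0}={}&4\|D\|\,(|Y_{t}|+c|Z_{u}|)
+4|D_{u}|\,[\,c|X_{t}|+(1-c^{2})|Z_{u}|\,]\nonumber\\
&+\tfrac12\left(|X_{t}|^{2}+|X_{u}|^{2}+2c|X_{t}X_{u}|\right).
\label{S0}
\end{align}
This holds for all strong phases, and $\Sigma_{0}$ depends on the sign of
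neither $\sin\gamma$ nor $\cos\gamma$.

If $\Sigma>\Sigma_{0}$, then $\cos\delta_{0}>0$. In the SU(3) limit the
resonant term in Eq.~(\ref{sind}) is then positive, which is the conclusion of
Ref.~\cite{GLT}, now obtained without factorization. Suppose in addition that
\begin{equation}
R_{d}\,|{\rm Re}\,\tilde x|>\kappa\,|t_{P}/t_{V}|\,(|\bar x|+|\tilde x|).
\label{cond}
\end{equation}
Since $|x_{0}\sin\alpha|\leq|\bar x|+|\tilde x|$, the first term in
Eq.~(\ref{ptv}) then fixes the sign of the real part. With all amplitudes
retained, we conclude that
\begin{equation}
{\rm sgn}(\sin\alpha)=-{\rm sgn}({\rm Re}\,\tilde x).
\label{sign}
\end{equation}

It remains to relate the magnitudes in Eq.~(\ref{S0}) to $\bar b\to\bar d$
decays. Let $\bar\lambda=|V_{us}/V_{ud}|=0.231$ and
$\delta_{EW}=\kappa/R_{s}=0.64$. In the notation of Section 3.2 one has
$X=X_{P}$, $Y={\cal T}_{P}-{\cal A}_{P}$ and $Z={\cal C}_{V}+{\cal A}_{P}$, so
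that
\begin{equation}
\begin{array}{ll}
|X_{t}|=\delta_{EW}\bar\lambda\,|\lambda_{u}^{d}t_{V}|,&
|X_{u}|=\bar\lambda\,|\lambda_{u}^{d}t_{P}|,\\
|Y_{t}|=\delta_{EW}\bar\lambda\,|\lambda_{u}^{d}(C_{P}-E_{P})|,\qquad&
|Z_{u}|=\bar\lambda\,|\lambda_{u}^{d}(C_{V}+A_{P})|.
\end{array}
\end{equation}
The same rules give, for $q=d$,
\begin{align}
{\cal E}_{P}-{\cal C}_{P}&=\sqrt2\,[A(V_{u}\pi^{0})-A(V_{s}\pi^{0})]
-A(K^{*+}K^{-}),\nonumber\\
{\cal C}_{V}+{\cal A}_{P}&=\sqrt2\,[A(V_{d}\pi^{0})-A(V_{s}\pi^{0})]
+A(K^{*0}\bar K^{0})+A(\bar K^{*0}K^{+}).
\label{Crel}
\end{align}
By the analogue of Eq.~(\ref{inner}), the $\lambda_{u}$ part of any
$\bar b\to\bar d$ amplitude is at most $\sqrt{\cal B}/|\sin\alpha|$ in modulus.
This is the argument of Fleischer and Mannel~\cite{FM}. It bounds $|D_{u}|$,
$|Y_{t}|$ and $|Z_{u}|$ by measurable rates.

\subsection{Numerical Results}

We use the following averages~\cite{PDG}, in units of $10^{-6}$ and before the
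lifetime correction:
\[
\begin{array}{lll}
K^{*0}\pi^{+}:\ 10.1\pm0.8,\quad&\rho^{0}\pi^{+}:\ 8.3\pm1.2,\quad&
\bar K^{*0}K^{+}:\ 0.59\pm0.08,\\
K^{*+}\pi^{0}:\ 6.8\pm0.9,&\omega\pi^{+}:\ 6.9\pm0.5,&
\rho^{0}\pi^{0}:\ 2.0\pm0.5,\\
K^{*+}\pi^{-}:\ 7.5\pm0.4,&\rho^{+}\pi^{0}:\ 10.9\pm1.4,&
\omega\pi^{0}:\ <0.5,\\
K^{*0}\pi^{0}:\ 3.3\pm0.6.&&
\end{array}
\]
They do not include the recent amplitude analyses by LHCb~\cite{LHCbK} and
Belle~II~\cite{BelleII}. Neglecting correlations, they give
\begin{equation}
\Sigma=8.5\pm2.4.
\end{equation}

Several of the rare modes in Eqs.~(\ref{damp}) and (\ref{Crel}) are poorly
known. The value of $\Sigma_{0}$ which follows is therefore an estimate, and it
rests on two further approximations.

First, we take the $V_{u}\pi^{+}$ and $\rho^{+}\pi^{0}$ rates to be dominated
by their tree amplitudes, with
${\cal B}(V_{d}\pi^{+})\approx{\cal B}(\bar K^{*0}K^{+})$. Then
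$|\lambda_{u}^{d}t_{V}|^{2}\approx8.3+6.9-0.6$ and
$|\lambda_{u}^{d}t_{P}|^{2}\approx2\times10.9$, so that $|X_{t}|\approx0.56$
and $|X_{u}|\approx1.08$.

Second, in Eq.~(\ref{Crel}) we drop the $\lambda_{u}$ parts of the
$V_{s}\pi^{0}$ and $K^{*}K$ amplitudes, which contain no spectator tree graph.
With ideal mixing this gives
\[
|\lambda_{u}^{d}|^{2}\left(|C_{P}-E_{P}|^{2}+|C_{V}+A_{P}|^{2}\right)
\leq\frac{2[{\cal B}(\rho^{0}\pi^{0})+{\cal B}(\omega\pi^{0})]}{\sin^{2}\alpha}
\leq5.4.
\]
Hence $|Z_{u}|\leq0.54$ and, by the Cauchy-Schwarz inequality,
$|Y_{t}|+c|Z_{u}|\leq0.413$.

We also have $\|D\|=3.18$, $|D_{u}|\leq\bar\lambda\sqrt{0.59}=0.18$ and
$|D_{t}|\geq\|D\|-|D_{u}|\geq3.0$. With these upper limits the three terms of
Eq.~(\ref{S0}) give
\begin{equation}
\Sigma_{0}=5.25+0.48+1.00\approx6.7.
\end{equation}
The central values satisfy $\Sigma>\Sigma_{0}$, although by less than one
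standard deviation, and they satisfy Eq.~(\ref{cond}) by an order of magnitude.
Equations (\ref{sign}) and (\ref{xexp}) then give $\sin\alpha>0$.

The preference is stronger when the measured phase is used. By
Eq.~(\ref{two}), $\sin\alpha<0$ requires $\cos\delta_{0}\approx-1$.
Equation (\ref{ineq}) then demands
\begin{equation}
\Sigma\leq\Sigma_{max}=\Sigma_{0}-4|D_{t}X_{t}|\cos(7^{\circ}+\theta),
\end{equation}
where $\theta$ allows for errors in $\delta_{0}$. These include its
experimental error, SU(3) breaking and the omission of $\sigma$ and $\nu$. To
allow for errors in the magnitudes, we multiply each of them in $\Sigma_{0}$,
except $\|D\|$, by $1+\epsilon$. In the last term we multiply $|X_{t}|$ by
$1-\epsilon$ and set $|D_{t}|=\|D\|-(1+\epsilon)|D_{u}|$. All of these changes
favour $\sin\alpha<0$. The results are shown in Table~\ref{tab}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{ccccc}\hline\hline
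$\epsilon$&$\theta$&$\Sigma_{0}$&$\Sigma_{max}$&$(\Sigma-\Sigma_{max})/2.4$\\
\hline
$0$&$0^{\circ}$&6.7&0.1&3.5\\
$0.1$&$10^{\circ}$&7.6&1.8&2.8\\
$0.2$&$20^{\circ}$&8.4&3.7&2.0\\
$0.3$&$30^{\circ}$&9.3&5.6&1.2\\
\hline\hline
\end{tabular}
\end{center}
\caption{Largest value of $\Sigma$ compatible with $\sin\alpha<0$, for several
allowances $\epsilon$ and $\theta$, and its distance from the measured value in
standard deviations.}
\label{tab}
\end{table}

\section{Summary and discussion}

Our aim was to obtain the sign of $\sin\alpha$ from $\rho-\omega$ interference
in $B^{\pm}\to\pi^{+}\pi^{-}\pi^{\pm}$ without calculating a hadronic matrix
element. The line shape cannot do this alone. It becomes possible because the
tree amplitude of this decay also appears in $B\to K^{*}\pi$, with the CKM
factor of the top quark and a coefficient of known sign.

For the Hamiltonian (\ref{H}) and in the SU(3) limit, Eq.~(\ref{main}) gives
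$\sin\alpha$ for arbitrary hadronic amplitudes. It removes the mod$(\pi)$
ambiguity whenever $x_{+}x_{-}y_{+}y_{-}\neq1$, and the other two sign
ambiguities whenever $F$ and $G$ are non-zero. The amplitude ratios come from
charged $B$ decays and need neither tagging nor decay time measurements.
Equation (\ref{stab}) bounds the corrections to the formula, and shows that for
amplitudes of the expected size the sign tolerates much more symmetry breaking
than is anticipated. Equation (\ref{ineq}) gives a second route to the sign,
based on CP averaged rates.

The numerical application is less firm than these relations. It uses estimated
magnitudes and an $\omega-\rho^{0}$ phase difference which reaches three
standard deviations in only one of the three LHCb fits. Given that phase,
$\sin\alpha<0$ is disfavoured by $3.5$ standard deviations for the nominal
magnitudes, by $2$ with allowances of $20\%$ and $20^{\circ}$, and by only
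$1.2$ with $30\%$ and $30^{\circ}$. This is an indication rather than a
measurement. It agrees with the global CKM fits~\cite{PDG}, and the method is
meant to test their sign independently, not to compete with their precision.

The final states which are needed are under active study. A determination of
$\xi_{\pm}$ with the full LHCb sample would show whether $\tilde x$ is
non-zero. The Belle~II analysis of $K_{S}\pi^{+}\pi^{0}$ and
$K^{+}\pi^{-}\pi^{0}$~\cite{BelleII} covers all four $K^{*}\pi$ modes in one
fit, and could provide both $\Sigma$ and $y_{\pm}$ with their correlations.
Better limits on the $K^{*}K$ and $\phi\pi$ modes would replace the two
approximations of Section 4.2 by measured bounds.

\end{document}
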